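# The continuation to imaginary diffusion constant in the stochastic formulation of quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-time correlations of the general Fényes–Nelson models are shown to be holomorphic in the diffusion constant $\nu$ for $\operatorname{Re}\nu>0$, in every state of finite energy. For a class of time-dependent states which includes all real-analytic ones, their boundary values at $\nu=\pm i\hbar/2m$ are the correlations of the Heisenberg operators if and only if the nodal set has zero capacity at almost every time. Davidson's formal derivation of the quantum operators is therefore valid in the presence of moving vortices, and for generic smooth states, but it fails at nodal hypersurfaces. A solvable example shows that a vortex can make the quantum value of $\nu$ a branch point.

## 1. Introduction

Stochastic mechanics assigns to a wave function a diffusion which has the quantum position density at each instant. The agreement stops at correlations between different times. These are averages of commuting variables in one theory and expectations of non-commuting operators in the other, and one would like to know how the two are related.

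The theory is due to Fényes [1] and Nelson [2], and Carlen [3] constructed its diffusions for all states of finite energy. Guerra and Ruggiero [4] identified ground-state correlations with quantum correlations at imaginary time. For real excited states the nodes act as Dirichlet barriers, as Albeverio and Høegh-Krohn observed [5], and such barriers were related to capacity in [6]. The bearing of multi-time correlations on measurement is discussed in [7, 8]. Complex velocities and complex processes have been studied by Pavon [9] and Kuipers [10], and a nodal obstruction for conditioned diffusions by Kam and Wong [11]. Earlier, Nelson [12] had continued the Wiener integral in the mass, obtaining boundary values for almost every mass.

Davidson showed that the diffusion constant may be given any positive value [13]. He then argued that, on continuing it to $\pm i\hbar/2m$, the stochastic correlations in a time-dependent state become those of the Heisenberg operators [14]. That argument is formal and presupposes a regular drift, whereas the drift is singular at the nodes. For a real eigenfunction $\nu$ only rescales time, and the question reduces to [4, 5]. This reduction is lost as soon as there is a current, and no general proof appears to have been given.

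In this paper the continuation is constructed for every state of finite energy (Theorem 1). A necessary and sufficient condition is then found for it to yield quantum mechanics (Theorem 2), under a hypothesis which allows nodes to move, reconnect, appear and disappear. For stationary states, real or complex, the boundary value is identified whether or not the condition holds (Theorem 3).

## 2. The continuation and its boundary values

Choose units with $\hbar=2m=1$, so that the quantum values are $\nu=\pm i$. The inner product of $L^2(\mathbb R^d)$, $d\ge1$, is antilinear in its first entry. Let $H=-\Delta+V_1+V_2$, where $0\le V_1\in L^2_{\rm loc}$ and $V_2$ is real and $\Delta$-bounded with relative bound less than one. Oscillators and Coulomb systems are included. Then $C_c^\infty$ is a core for $H$ [15, Theorem X.29]. With $V=V_1+V_2$, write
$$h(u,v)=\int(\nabla\bar u\cdot\nabla v+V\bar uv),\qquad h[u]=h(u,u).$$
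For large $\lambda$, the norm $\|u\|_Q^2=h[u]+\lambda\|u\|^2$ of the form domain $Q$ dominates a multiple of the $H^1$ norm.

Let $\psi_0\in Q$ be normalized, and put $\psi_t=e^{-itH}\psi_0$ for $0\le t\le T$. Then
$$\rho=|\psi|^2,\qquad j=2\operatorname{Im}(\bar\psi\nabla\psi),\qquad \partial_t\rho+\nabla\cdot j=0. \tag{1}$$
For $\nu>0$, the process of [13, 14] is
$$dx=b\,dt+\sqrt{2\nu}\,dW,\qquad b=(j+\nu\nabla\rho)/\rho, \tag{2}$$
with $b=0$ where $\rho=0$. Since $\iint\rho|b|^2<\infty$, Carlen's theorem [3] provides a Markov weak solution with density $\rho_t$ at each time. A weak solution with $\int|b|^2dt<\infty$ almost surely is determined in law by its initial distribution [16, Proposition 5.3.10].

For $s\le t$, define contractions $K_\nu(t,s):L^2(\rho_s)\to L^2(\rho_t)$ and $U_\nu(t,s):L^2\to L^2$ by
$$K_\nu(t,s)f=E_\nu\big(f(x(s))\mid x(t)=\cdot\,\big),\qquad U_\nu(t,s)\varphi=\psi_t\,K_\nu(t,s)(\varphi/\psi_s). \tag{3}$$
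For bounded Borel functions $F_k$ and $t_1\le\dots\le t_n$, the Markov property gives
$$C_\nu:=E_\nu\prod_kF_k(x(t_k))=\langle\psi_{t_n},F_nU_\nu(t_n,t_{n-1})\cdots F_2U_\nu(t_2,t_1)F_1\psi_{t_1}\rangle. \tag{4}$$

### The continuation

The density and current are first smoothed, as in the proof of the superposition principle [17]. Let $\gamma_n\ge0$ be spatial mollifiers, and put
$$\rho_n=\gamma_n*\rho+1/n,\qquad j_n=\gamma_n*j,\qquad b_n=(j_n+\nu\nabla\rho_n)/\rho_n.$$
These are continuous and bounded, with all their spatial derivatives, and $\partial_t\rho_n+\nabla\cdot j_n=0$. For $f\in C_c^\infty$, consider
$$\rho_n\partial_tf_n+j_n\cdot\nabla f_n=\nu\nabla\cdot(\rho_n\nabla f_n),\qquad f_n(s)=f. \tag{5}$$
This is a first-order perturbation of $\partial_tf_n=\nu\Delta f_n$. Since $\|\nabla e^{\nu t\Delta}\|\le(t\operatorname{Re}\nu)^{-1/2}$, its Duhamel series converges in every $H^k$, locally uniformly in $\operatorname{Re}\nu>0$. Thus $f_n$ is holomorphic there. Integration by parts gives
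$$\int\rho_n(t)|f_n(t)|^2+2\operatorname{Re}\nu\int_s^t\!\!\int\rho_n|\nabla f_n|^2=\int\rho_n(s)|f|^2. \tag{6}$$

For $\nu>0$, both $\rho_n$ and $\rho_nf_n$ are bounded solutions of the forward equation with drift $b_n$. Let $P_n$ be the law of the diffusion with this drift and with density $\gamma_n*\rho_s$ at time $s$. Its density at time $t$ is at most $\rho_n(t)$, and for $g\in C_c^\infty$,
$$\int\rho_n(t)\,g\,f_n(t)=E_{P_n}\big(f(x(s))g(x(t))\big)+O(1/n). \tag{7}$$
Now $\rho_nb_n=\gamma_n*(\rho b)$, so $\iint\rho_n|b_n|^2\le\iint\rho|b|^2$ by the Schwarz inequality. The $P_n$ are therefore tight. Any limit has marginals at most $\rho_t$, hence equal to $\rho_t$. Expanding the square shows that, for a continuous compactly supported field $c(t,x)$,
$$\limsup_nE_{P_n}\int_s^T|b_n-c|^2dt\le\int_s^T\!\!\int\rho|b-c|^2 .$$
The path $x(t)-x(s)-\int_s^tc$ is a continuous functional of $x$. Under $P_n$ it differs from the driving noise by at most $\int|b_n-c|\,dt$. Passing to the limit, and then letting $c\to b$ in $L^2(\rho\,dx\,dt)$, one finds that every limit law solves eqn. (2). By uniqueness, eqn. (7) tends to $\int\rho_t\,g\,K_\nu(t,s)f$.

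By eqn. (6), the left side of eqn. (7) is bounded throughout the half-plane by $\|f\|_{L^2(\rho_n(s))}\|g\|_{L^2(\rho_n(t))}$. Vitali's theorem extends the convergence to $\operatorname{Re}\nu>0$, and the limit is bounded by $\|f\|_{L^2(\rho_s)}\|g\|_{L^2(\rho_t)}$. This proves:

**Theorem 1.** *For every state of finite energy, $K_\nu(t,s)$ and $U_\nu(t,s)$ extend uniquely to holomorphic families of contractions on $\operatorname{Re}\nu>0$. Each $C_\nu$ extends holomorphically by eqn. (4), with $|C_\nu|\le\prod_k\|F_k\|_\infty$.*

### The equation of motion

From here on, $\psi$ is assumed locally Lipschitz on $[0,T]\times\mathbb R^d$, and each nodal set $N_t=\{\psi_t=0\}$ is assumed to have measure zero. Put $\Omega_t=\mathbb R^d\setminus N_t$ and $\Omega=\{(t,x):\psi\ne0\}$. On $\Omega$ define
$$D\varphi=\psi\nabla(\varphi/\psi),\qquad \omega=|\nabla\psi|^2/\rho .$$

Let $\varphi_\nu(t)=U_\nu(t,s)\varphi_s=f(t)\psi_t$, at first with $f(s)\in C_c^\infty$. On compact subsets of $\Omega$ one has $\rho_n\to\rho$ uniformly and $j_n\to j$ in $L^2$, while $f_n\to f$ and $\nabla f_n\to\nabla f$ weakly in $L^2$. Eqns. (6) and (5) therefore give
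$$2\operatorname{Re}\nu\int_s^T\|D\varphi_\nu\|^2dt\le\|\varphi_s\|^2, \tag{8}$$
$$\int\rho f\bar\zeta\,\Big|_s^t=\int_s^t\!\!\int\big(\rho f\,\partial_t\bar\zeta+f\,j\cdot\nabla\bar\zeta-\nu\rho\nabla f\cdot\nabla\bar\zeta\big),$$
for Lipschitz $\zeta$ with compact support in $\Omega$. Both relations extend by continuity to all $\varphi_s\in L^2$.

Put $u=\zeta\psi$. Schrödinger's equation and the product rule give
$$\langle\partial_tu,\varphi_\nu\rangle=\int\rho f\,\partial_t\bar\zeta+ih(\psi,\bar\zeta\varphi_\nu),\qquad h(u,\varphi_\nu)-h(\psi,\bar\zeta\varphi_\nu)=\int(\rho\nabla f+ifj)\cdot\nabla\bar\zeta .$$
Hence, for Lipschitz $u$ with compact support in $\Omega$,
$$\langle u,\varphi_\nu\rangle\Big|_s^t=\int_s^t\Big(\langle\partial_tu,\varphi_\nu\rangle-ih(u,\varphi_\nu)-(\nu-i)\langle Du,D\varphi_\nu\rangle\Big). \tag{9}$$
Setting $\nu=i$ gives Schrödinger's equation away from the nodes. This is the formal content of [14]; see also [9]. It does not determine the evolution, because it imposes no condition at the nodes.

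### The criterion

Call a point of $(0,T)\times\mathbb R^d$ *regular* if there are a Lipschitz vector field $w$ and a constant $C$ such that, almost everywhere near that point,
$$|\partial_t\psi+w\cdot\nabla\psi|\le C|\psi|. \tag{10}$$
Points where $\psi\ne0$ are regular, with $w=0$. Call $\psi$ *tame* if it is locally Lipschitz, each $N_t$ has measure zero, and irregular points occur at only countably many times. It will be shown below that every real-analytic $\psi$ is tame.

A set is *polar* if its $H^1$ capacity is zero. The following facts are standard [18].

- Countable unions and bi-Lipschitz images of polar sets are polar.
- Submanifolds of codimension at least two are polar, and hypersurfaces are not.
- For open $O$, the space $H^1_0(O)$ consists of the $H^1$ functions whose quasi-continuous versions vanish outside $O$, except on a polar set.

The limit $\nu\to i$ is always nontangential, meaning that $\delta:=|\nu-i|\le C\operatorname{Re}\nu$. The Heisenberg position is $X(t)=e^{itH}xe^{-itH}$.

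**Theorem 2.** *For a tame state the following are equivalent.*

*(a) As $\nu\to i$, $U_\nu(t,s)\to e^{-i(t-s)H}$ strongly for all $s\le t$, and every correlation (4) satisfies*
$$C_\nu\to\langle\psi_0,F_n(X(t_n))\cdots F_1(X(t_1))\psi_0\rangle. \tag{11}$$

*(b) Along some nontangential sequence $\nu\to i$, eqn. (11) holds for all two-time correlations.*

*(c) $N_t$ is polar for almost every $t$.*

By complex conjugation, the limit at $-i$ has the operators in the opposite order, as in eqn. (53) of [14]. Contractions which converge weakly to a unitary converge strongly, so (a) also gives the operators themselves: $U_\nu(t,0)^*FU_\nu(t,0)\to F(X(t))$ strongly.

Clearly (a) implies (b). The other implications require test functions in eqn. (9) which reach the nodes. Near a vortex, a logarithmic cutoff at radius $e^{-L}$, estimated directly by eqn. (8), leaves errors of orders $(\delta L)^{1/2}$ and $(\delta L)^{-1/2}$. These cannot both be small. The cutoff will instead be made to solve an elliptic equation, in the spirit of the correctors of Cioranescu and Murat [19].

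### A Hardy inequality

Let $\mathcal V_t$ be the space of $u\in L^2\cap H^1_{\rm loc}(\Omega_t)$ with
$$\|u\|_t^2:=\|u\|^2+\|Du\|^2<\infty.$$
Lipschitz functions with compact support in $\Omega_t$ are dense in $\mathcal V_t$. To see this, truncate $f=u/\psi_t$ to make it bounded, and cut it off at infinity. Then multiply by $\theta(|\psi|/\sigma)$, where $\theta$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. The gradient of this factor contributes at most $C\int_{\sigma<|\psi|<2\sigma}|\nabla\psi|^2$ to the squared norm, and this tends to zero with $\sigma$. Finally, mollify.

Fix a regular point $(t_0,x_0)$. Extend $w$ to a bounded Lipschitz field, and let $\Phi_t$ be its flow, with $\Phi_{t_0}$ the identity. Let $B\subset B'\subset B''$ be balls about $x_0$ of radii $r,2r,3r$, and let $I$ be an open interval about $t_0$. Choose them so small that $\Phi_t^{-1}(B)\subset B'$ for $t\in I$, and that eqn. (10) holds on $I\times B''$ and on the tube swept out by $B''$. Gronwall's inequality gives
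$$|\psi_t(\Phi_ty)|\asymp|\psi_{t_0}(y)|,\qquad t\in I,\ y\in B'', \tag{12}$$
where $\asymp$ denotes two-sided bounds with uniform constants.

For real Lipschitz $f$ of compact support, testing Schrödinger's equation with $f^2\psi$ gives, for almost every $t$,
$$h[f\psi]=\int\rho|\nabla f|^2+\operatorname{Re}\int f^2\bar\psi\,i\partial_t\psi. \tag{13}$$
If $f$ is supported in $B''$, eqn. (10) bounds the last term by $C\|f\psi\|(\|f\nabla\psi\|+\|f\psi\|)$. Also $\|f\nabla\psi\|\le C\|f\psi\|_Q+\|\psi\nabla f\|$. Absorbing the term linear in $\|f\nabla\psi\|$, one obtains
$$\int|f|^2|\nabla\psi_t|^2\le C\int\rho_t\big(|f|^2+|\nabla f|^2\big). \tag{14}$$
This holds for every $t\in I$, because $\psi_t$ is continuous in $H^1$. It extends to complex $f$, and by density to every $f$ with $f\psi_t\in\mathcal V_t$ and compact support in $B''$.

Define
$$M(v,v')=\int\omega_{t_0}\bar vv',\qquad \mathcal Y=\{v\in H^1_0(\Omega_{t_0}):M[v]<\infty\}.$$
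Let $t\in I$ and let $u$ have compact support in $B$. Then $u\in\mathcal V_t$ if and only if $u\circ\Phi_t\in\mathcal Y$, and
$$\|u\|_t^2\;\asymp\;\|u\|_{H^1}^2+\int\omega_t|u|^2\;\asymp\;\|u\|_{H^1}^2+M[u\circ\Phi_t]. \tag{15}$$
Indeed, the first comparison follows from eqn. (14) with $f=u/\psi_t$, and density. Eqn. (14) at time $t_0$, applied to $f\circ\Phi_t$, gives $M[u\circ\Phi_t]\le C\|u\|_t^2$ in view of eqn. (12). Conversely, put $a=|\psi_{t_0}|\circ\Phi_t^{-1}$. On $B$ one has $a\asymp|\psi_t|$ and $|\nabla a|^2\le Ca^2\,\omega_{t_0}\circ\Phi_t^{-1}$. Eqn. (14) with $f=u/a$ then bounds $\int\omega_t|u|^2$ by a multiple of the last member of eqn. (15).

### The cutoff

Let $e_t(v,v')=\langle v\circ\Phi_t^{-1},v'\circ\Phi_t^{-1}\rangle_{H^1}$. These inner products are uniformly equivalent to that of $H^1$. They are Lipschitz in $t$, because the Jacobian matrix of $\Phi_t$ is Lipschitz in $t$ with values in $L^\infty$.

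Choose $\kappa\in C_c^\infty(B'')$ with $0\le\kappa\le1$ and $\kappa=1$ on $B'$. For $\delta>0$, let $y_\delta(t)$ minimize $e_t[v-\kappa]+\delta M[v]$ over $\mathcal Y$. Thus
$$e_t(y_\delta-\kappa,v)+\delta M(y_\delta,v)=0,\qquad v\in\mathcal Y. \tag{16}$$
Let $y_0(t)$ be the $e_t$-orthogonal projection of $\kappa$ on $H^1_0(\Omega_{t_0})$. For $\delta\ge0$ these functions are real, and $0\le\kappa-y_\delta\le1$, since truncating $\kappa-v$ to $[0,1]$ increases neither $e_t[v-\kappa]$ nor $|v|$.

By orthogonality, $y_\delta$ also minimizes $e_t[v-y_0]+\delta M[v]$. This minimum is at most $e_t[\kappa]$. It tends to zero with $\delta$, because $\mathcal Y$ is dense in $H_0^1(\Omega_{t_0})$. Hence
$$\int_I\big(\|y_\delta-y_0\|_{H^1}^2+\delta M[y_\delta]\big)\,dt\to0. \tag{17}$$
Subtracting eqn. (16) at two times, and taking for $v$ the difference of the two solutions, one finds that $y_\delta$ is Lipschitz in $t$, with
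$$\|\partial_ty_\delta\|_{H^1}\le C\|y_\delta-\kappa\|_{H^1}\le C'. \tag{18}$$
The constants are independent of $\delta$, and the same bound holds for $y_0$.

The cutoff is $\eta_\delta(t)=y_\delta(t)\circ\Phi_t^{-1}$. On $I\times B$ it satisfies $0\le\eta_\delta\le1$ and
$$\partial_t\eta_\delta=(\partial_ty_\delta)\circ\Phi_t^{-1}-w\cdot\nabla\eta_\delta. \tag{19}$$

Suppose $I\subset(s,T)$, and let $\chi\in C_c^\infty(I\times B)$. For $\delta>0$, the function $u=\chi\eta_\delta$ is admissible in eqn. (9), for the following reasons. It is bounded and lies in $H^1(I\times B)$. By eqn. (15), $\iint\omega|u|^2<\infty$, and $\varphi_\nu$ has a square-integrable spatial gradient near the support of $\chi$. By eqn. (10), the space-time gradient of $\theta(|\psi|/\sigma)$ is at most $C(1+\sqrt\omega)$, and it vanishes unless $\sigma\le|\psi|\le2\sigma$. One may therefore use mollifications of $u\,\theta(|\psi|/\sigma)$ in eqn. (9), and pass to the limit by dominated convergence.

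For $\delta\ge0$ and $\varphi\in H^1_{\rm loc}(B)$, an integration by parts gives
$$\langle\partial_t(\chi\eta_\delta),\varphi\rangle-ih(\chi\eta_\delta,\varphi)=\langle R_\delta,\varphi\rangle-i\langle\eta_\delta-1,\bar\chi\varphi\rangle_{H^1(B)}, \tag{20}$$
where
$$R_\delta=\eta_\delta(\partial_t+iH)\chi+\chi\,\partial_t\eta_\delta-2i\nabla\eta_\delta\cdot\nabla\chi+i(1-\eta_\delta)\chi .$$
Take $\varphi=\varphi_\nu$ and $\delta=|\nu-i|$. By eqn. (16), the $H^1$ product in eqn. (20) equals $-\delta M(y_\delta,(\bar\chi\varphi_\nu)\circ\Phi_t)$. By eqn. (15), both this term and the last term of eqn. (9) are bounded by
$$C\big(\delta+\delta M[y_\delta]\big)^{1/2}\cdot\delta^{1/2}\|\varphi_\nu\|_t .$$
The first factor tends to zero in $L^2(I)$ by eqn. (17). The second is bounded in $L^2(I)$ by eqn. (8). Therefore
$$\int_I\langle R_\delta,\varphi_\nu\rangle\,dt\to0\qquad(\nu\to i). \tag{21}$$
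Both remaining implications of Theorem 2 follow from this limit.

### Proof that (c) implies (a)

For $g\in C_c^\infty(\Omega_{t_1})$ and $t$ near $t_1$, eqns. (8) and (9) give
$$|\langle g,\varphi_\nu(t)-\varphi_\nu(t_1)\rangle|\le C_g|t-t_1|^{1/2},$$
uniformly as $\nu\to i$. Such $g$ are dense in $L^2$, so the $\varphi_\nu$ are weakly equicontinuous. Every sequence $\nu\to i$ thus has a subsequence along which $\varphi_\nu(t)$ converges weakly for all $t$. The limit $\varphi(t)$ is weakly continuous, and $\varphi(s)=\varphi_s$.

Consider a regular point with $t_0>s$. By eqn. (12), $\Phi_t$ maps $N_{t_0}\cap B''$ into $N_t$, which is polar for some $t\in I$. Hence $N_{t_0}\cap B''$ is polar, and $y_0=\kappa$. Eqns. (17)–(19) show that $\eta_\delta\to1$ in $H^1(I\times B)$. Since $\eta_\delta$ is bounded, $R_\delta\to(\partial_t+iH)\chi$ in $L^2$. Eqn. (21) becomes
$$\int\langle(\partial_t+iH)\chi,\varphi\rangle\,dt=0.$$
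By a partition of unity, this holds for every smooth $\chi$ compactly supported in the open set of regular points with $t>s$.

For $g\in C_c^\infty(\mathbb R^d)$, the continuous function
$$t\mapsto\langle g,\varphi(t)\rangle+i\int_s^t\langle Hg,\varphi\rangle$$
is therefore locally constant outside a closed countable set. Its range is countable, so it is constant. As $C_c^\infty$ is a core, the same is true for $g\in D(H)$, and it follows that $\varphi(t)=e^{-i(t-s)H}\varphi_s$.

The limit does not depend on the subsequence and preserves the norm, so the convergence is strong. Eqn. (11) now follows from eqn. (4).

### Proof that (b) implies (c)

The vectors $F\psi_t$ with $F$ bounded are dense in $L^2$. Hence (b) gives $U_\nu(t,0)\to e^{-itH}$ weakly, and so strongly, along the given sequence.

Fix a regular point, and let $\varphi(t)=e^{-itH}\varphi_0$ with $\varphi_0\in Q$. By eqns. (17)–(19), $R_\delta\to R_0$ weakly in $L^2(I\times B)$. Eqn. (21) then gives $\int_I\langle R_0,\varphi\rangle\,dt=0$.

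On the other hand, $\varphi$ is a finite-energy solution of Schrödinger's equation on all of $\mathbb R^d$. The left side of eqn. (20), with $\delta=0$, therefore has zero time integral, as is seen by mollifying $\chi\eta_0$. It follows that
$$\int_I\langle\eta_0-1,\bar\chi\varphi\rangle_{H^1(B)}\,dt=0 .$$
Here $\eta_0(t)$ is weakly continuous and $\varphi(t)$ strongly continuous in $H^1$, so $\chi$ may be concentrated at the time $t_0$. Since $\varphi(t_0)\in Q$ is arbitrary, the function $y=y_0(t_0)$ satisfies
$$-\Delta y+y=1\quad\text{in }B.$$
Thus $y$ is smooth in $B$, where it is also nonnegative. It has no zero there, because a zero would be a minimum with $\Delta y=-1$. But $y\in H^1_0(\Omega_{t_0})$ vanishes on $N_{t_0}$ except for a polar set. Hence $N_{t_0}\cap B$ is polar.

At all but countably many times every point is regular, and $N_t$ is covered by countably many such balls. This completes the proof of Theorem 2.

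### Analytic and generic states

Suppose that $\psi$ is locally Lipschitz and subanalytic, and that each $N_t$ has measure zero. This includes every real-analytic $\psi$. It also includes finite superpositions of hydrogen bound states, which are analytic in $(t,x,|x|)$.

Tameness follows from Parusiński's theorem on Lipschitz stratifications [20], used in the following form. A compact subanalytic set has a finite subanalytic stratification, compatible with any finitely many given compact subanalytic subsets, such that every vector tangent to a stratum extends to a Lipschitz vector field on the set which is tangent to all strata.

Let $S$ be a closed box in $(0,T)\times\mathbb R^d$. Apply the theorem to the union of $S\times\{0\}$ and the graph of $\psi|_S$ in $\mathbb R^{1+d}\times\mathbb C$, compatibly with both pieces. A similar device is used for bi-Lipschitz contact equivalence in [21]. The critical values of $t$ on the strata form a bounded subanalytic null set, and so are finite in number.

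Let $p$ be a zero of $\psi$ interior to $S$, at any other time. There is a Lipschitz field $(\xi,\xi')$, with $\xi\in\mathbb R^{1+d}$ and $\xi'\in\mathbb C$, which is tangent to the strata and has time component one at $(p,0)$. Tangency to the two pieces gives, for almost every $q$,
$$\xi'(q,0)=0,\qquad \xi'(q,\psi(q))=d\psi_q\,\xi(q,\psi(q)).$$
Since $\xi'$ is Lipschitz, $|d\psi_q\,\xi(q,\psi(q))|\le C|\psi(q)|$. Division by the time component gives eqn. (10) near $p$. Countably many boxes suffice, so $\psi$ is tame.

Now stratify the space-time nodal set $N$, whose dimension is at most $d$. On a stratum of dimension $d$ the function $t$ is not constant, because each $N_t$ is null. Then $N_t$ contains a hypersurface for an interval of times. If there is no such stratum, Sard's theorem shows that almost every $N_t$ is a countable union of manifolds of codimension at least two. This proves:

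**Corollary 1.** *For these states, and in particular for every real-analytic state, the continuation yields quantum mechanics in the sense of (a) if and only if $N$ contains no hypersurface of space-time.*

Next let $V$ be smooth, and let $\psi_0$ range over the Fréchet space $\mathcal S=\bigcap_nD(H^n)$, normalization being immaterial. By elliptic regularity, $\psi$ is smooth. Call a zero *degenerate* if the real-linear map $\nabla\psi:\mathbb R^d\to\mathbb C$ is not onto. A nondegenerate zero is regular, since $w\cdot\nabla\psi=-\partial_t\psi$ can be solved smoothly near it.

Degenerate zeros occur where $J=(\psi,\nabla\psi)$ meets either the origin, of codimension $2d+2$, or the manifold $\Sigma=\{\psi=0,\ \operatorname{rank}\nabla\psi=1\}$, of codimension $d+1$. At each $(t,x)$ the linear map $\psi_0\mapsto J(t,x)$ is onto, because $e^{-itH}\mathcal S=\mathcal S\supset C_c^\infty$. On a compact set of points, one finite-dimensional subspace of $\mathcal S$ suffices for this.

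By parametric transversality, the states for which $J$ avoids the origin and is transverse to $\Sigma$ on that compact set are dense. They also form an open set. Exhaustion by compact sets gives a dense $G_\delta$ of states whose degenerate zeros are isolated. Apart from these countably many points, each $N_t$ is empty or a manifold of codimension two. Such states are tame and satisfy (c), which proves:

**Corollary 2.** *For a smooth potential, statement (a) holds for a dense $G_\delta$ set of initial states in $\mathcal S$.*

### Stationary states

Let $H\psi_0=\lambda_0\psi_0$, with $\psi_0$ locally Lipschitz and $N_0$ of measure zero. The state is tame, with $w=0$, and $\mathcal V=\mathcal V_t$ does not depend on $t$. Let $H_D$ be the Friedrichs extension of $H$ restricted to $C_c^\infty(\Omega_0)$, and let $Q_D$ be its form domain. The last term of eqn. (13) is now $\lambda_0\|f\psi\|^2$. Hence $\mathcal V$ is continuously and densely embedded in $Q_D$, and eqn. (9) holds for all time-independent $u\in\mathcal V$.

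Given $u\in D(H_D)$, let $u_\delta$ minimize $\|v-u\|_Q^2+\delta\|Dv\|^2$ over $\mathcal V$. The minimum tends to zero with $\delta$, and
$$h(u_\delta,\varphi)=\langle H_Du+\lambda(u-u_\delta),\varphi\rangle-\delta\langle Du_\delta,D\varphi\rangle,\qquad\varphi\in\mathcal V.$$
Insert $u_\delta$ in eqn. (9). By eqn. (8), the terms containing $Du_\delta$ vanish as $\nu\to i$. Every weak limit therefore satisfies $\langle u,\varphi\rangle|_s^t=-i\int_s^t\langle H_Du,\varphi\rangle$. The compactness argument used above now gives:

**Theorem 3.** *For such a stationary state, $U_\nu(t,s)\to e^{-i(t-s)H_D}$ strongly as $\nu\to i$. The continuation thus imposes Dirichlet conditions on the nodes.*

For example, take $d=1$, $V=x^2$ and $\psi_0\propto xe^{-x^2/2}$. The eigenvalues of $H_D-\lambda_0$ are $0,4,8,\dots$, so $E_\nu(x(\pi/2)x(0))$ continues to $\langle x^2\rangle=3/2$. Since $X(\pi/2)=-X(0)$, the quantum value is $-3/2$. The continuation can therefore give the wrong sign even for commuting operators.

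For a vortex, take $d=2$, $z=x_1+ix_2$, $r=|z|$, and
$$V=r^2,\qquad\psi_0=\pi^{-1/2}ze^{-r^2/2},\qquad\lambda_0=4 .$$
The radial elements of $\mathcal V$ are the radial $u\in Q$ with $u/r\in L^2$. For these, integration by parts gives
$$\|Du\|^2=h[u]-4\|u\|^2+2\|u/r\|^2.$$
By rotation invariance, $U_\nu$ preserves radial functions. For $\nu>0$, eqn. (9) is then a parabolic problem for a closed sectorial form, and its unique solution is given by the associated semigroup. With $u_0=\bar z\psi_0$, one finds
$$G_\nu(t):=E_\nu\big(z(t)\bar z(0)\big)=\langle u_0,e^{-\nu t(H-4+\mu^2/r^2)}u_0\rangle,\qquad \mu^2=\frac{2(\nu-i)}{\nu}. \tag{22}$$

Treat $\mu$ for the moment as an independent positive number. The radial eigenfunctions of $H+\mu^2/r^2$ are $r^\mu e^{-r^2/2}L_n^\mu(r^2)$, with eigenvalues $4n+2\mu+2$. Their norms and their overlaps with $u_0$ follow from
$$\int_0^\infty s^{\mu}e^{-s}L_n^\mu(s)^2\,ds=\frac{\Gamma(n+\mu+1)}{n!},\qquad\int_0^\infty s^{1+\mu/2}e^{-s}L_n^\mu(s)\,ds=\Gamma\!\left(2+\tfrac\mu2\right)\frac{(\frac\mu2-1)_n}{n!}.$$
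Summation gives
$$G_\nu(t)=\frac{\Gamma(2+\mu/2)^2}{\Gamma(1+\mu)}\,e^{2\nu t(1-\mu)}\;{}_2F_1\!\left(\tfrac\mu2-1,\tfrac\mu2-1;1+\mu;e^{-4\nu t}\right). \tag{23}$$

The operators $H+\mu^2/r^2$ form a holomorphic family of type (B) for $\operatorname{Re}\mu^2>0$, so their semigroups are holomorphic in $\mu^2$ [22]. Eqn. (23) therefore holds at the value of $\mu^2$ in eqn. (22), whose real part is 2 when $\nu>0$. For $\operatorname{Re}\nu>0$ one has $\operatorname{Im}\mu^2<0$, so the principal root $\mu$ is holomorphic in $\nu$. By Theorem 1, eqn. (23) holds throughout the half-plane.

For small $\mu$, the terms with $n\ge2$ in the hypergeometric series are $O(|\mu|^2n^{-4})$. Expansion of the first two terms gives
$$G_\nu(t)=2\cos2t+2i\,(\sin2t-2t\cos2t)\sqrt{\frac{2(\nu-i)}{\nu}}+O(|\nu-i|). \tag{24}$$
The leading term is the quantum correlation, as Theorem 2 requires. The next term shows that, except at isolated times, $G_\nu(t)$ has a square-root singularity at $\nu=i$. It has no holomorphic extension to a neighbourhood of that point.

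## 3. Conclusion

The real diffusions of a finite-energy state always determine a holomorphic family of correlations in the right half-plane. For tame states, the Heisenberg operators appear on its boundary exactly when the nodes have zero capacity at almost every time. For smooth potentials this is the generic case. The use of boundary values cannot be avoided, since eqn. (24) shows that even the position autocorrelation of an oscillator may be singular at the quantum value.

Two questions are left open. It has not been decided whether the criterion holds for states which are not tame. When a nodal hypersurface moves, Theorem 2 excludes the quantum limit, but the boundary value has not been identified. Theorem 3 suggests that it is the Schrödinger evolution with a moving Dirichlet wall.

## References

1. I. Fényes, *Z. Phys.* **132** (1952) 81.
2. E. Nelson, *Phys. Rev.* **150** (1966) 1079.
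3. E. A. Carlen, *Commun. Math. Phys.* **94** (1984) 293.
4. F. Guerra and P. Ruggiero, *Phys. Rev. Lett.* **31** (1973) 1022.
5. S. Albeverio and R. Høegh-Krohn, *J. Math. Phys.* **15** (1974) 1745.
6. S. Albeverio, M. Fukushima, W. Karwowski and L. Streit, *Commun. Math. Phys.* **81** (1981) 501.
7. Ph. Blanchard, S. Golin and M. Serva, *Phys. Rev. D* **34** (1986) 3732.
8. M. Derakhshani and G. Bacciagaluppi, arXiv:2208.14189.
9. M. Pavon, *Stochastic mechanics and the Feynman integral*, arXiv:quant-ph/0007015.
10. F. Kuipers, *Analytic continuation of stochastic mechanics*, arXiv:2109.10710.
11. C.-F. Kam and K.-W. Wong, arXiv:2609.03242.
12. E. Nelson, *J. Math. Phys.* **5** (1964) 332.
13. M. Davidson, *Lett. Math. Phys.* **3** (1979) 271.
14. M. Davidson, *Lett. Math. Phys.* **3** (1979) 367.
15. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
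16. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
17. A. Figalli, *J. Funct. Anal.* **254** (2008) 109.
18. D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
19. D. Cioranescu and F. Murat, *Un terme étrange venu d'ailleurs*, Collège de France Seminar, Vol. II, Pitman, 1982.
20. A. Parusiński, *Ann. Sci. École Norm. Sup.* **27** (1994) 661.
21. M. A. S. Ruas and G. Valette, *Math. Z.* **269** (2011) 293.
22. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976, §§VII.4 and IX.2.
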